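# Computing the Wadge Degree of a Deterministic Pushdown Language

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wadge degree of an ω-regular language can be read off the loops of a deterministic automaton for it. For deterministic pushdown automata, Duparc has described which degrees occur, but it has remained open whether the degree of a given automaton can be computed. One obstacle is that a loop may change the stack, and with it the suffix language.

We count a loop when injecting it into a word preserves the topological complexity that is still to come. This semantic condition turns out to have a simple witness: a single state from which everything that the loop pushes can be popped again, ending in that same state. The witnesses define a weighted context-free grammar, whose ordinal ranks are easy to compute and measure the layers of the language exactly.

As a result, the Wadge degree of a deterministic parity pushdown automaton is computable in exponential time, and so is Wadge reducibility between two such automata. The latter problem is PSPACE-hard.

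## 1 Introduction

A basic way to compare two languages of infinite words is to ask whether one is the preimage of the other under a continuous function. The resulting equivalence classes, the *Wadge degrees* [20], do not depend on how a language is represented. They refine both the Borel hierarchy and the classification by the number of colors that a deterministic parity automaton needs.

For ω-regular languages, these degrees are well understood. Wagner [21] characterized them by nested loops and by the way in which nests of loops can follow each other. Wilke and Yoo [23] showed that they are computable in polynomial time.

The natural next class is that of deterministic pushdown automata. Duparc [5] determined their Wadge hierarchy, which has height $\omega^{\omega^2}$ (see also [6]). His description does not provide an algorithm that places a given automaton in the hierarchy. Whether such an algorithm exists is recorded as open in [9, 11], and we are not aware of a later solution. Algorithms are known for automata with one blind counter [9], and for the much coarser question of how many colors a deterministic pushdown language needs [17].

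What is missing is a replacement for Wagner's loops. A loop that pushes never returns to its configuration, and it can bury parts of the stack that the continuation of the word would have needed. A useful replacement has to meet three requirements:

1. it should only count a loop on top of those continuations that survive the loop,
2. it should account for *all* infinite behavior of the automaton, and
3. it should have a finite description, even though the loops are stacked to transfinite height.

Our replacement parallels the idea behind the *natural colors* of Ehlers and Schewe [7]. To define the color of a word without reference to an automaton, they replace loops on a state by injections of finite words that preserve the suffix language. They then make this notion effective by adding jumps between equivalent states. For pushdown automata, preserving the suffix language is too much to ask, and it is also undecidable [1]. We only ask an injection to preserve an ordinal *rank* of the suffix language, and we add corresponding weighted rules to a grammar for the automaton.

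This gives an exponential-time algorithm that computes a complete invariant of the Wadge degree, which we call the *signature*. Two signatures can be compared lexicographically, so Wadge reducibility between deterministic parity pushdown automata is decidable in exponential time (Theorem 14). We also show that the problem is PSPACE-hard (Theorem 15).

## 2 Preliminaries

**Spaces.** We use finite alphabets whose letters carry *colors* in $\mathbb N$. An infinite word is *accepting* if the least color that it shows infinitely often is even. A *space* is a set $F\subseteq\Delta^\omega$ over such an alphabet that is closed in the Cantor topology. For a finite word $y$, we write $F[y]=F\cap y\Delta^\omega$.

A *reduction* from $F$ to $F'$ is a continuous $f:F\to F'$ such that $x$ is accepting if, and only if, $f(x)$ is. We write $F\le F'$ if a reduction exists. Likewise, for languages, $L\le_W L'$ means that $L=f^{-1}(L')$ for some continuous $f$.

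For a *level* $n\ge1$ and a *sign* $s\in\{0,1\}$, let $I(n,s)=\{s,\dots,s+n-1\}$. Let $\mathrm{Par}(n,s)$ be the space $I(n,s)^\omega$, in which the letter $i$ has color $i$. A space $F$ is *$(n,s)$-easy* if $F\le \mathrm{Par}(n,s)$, and *$(n,s)$-hard* if $\mathrm{Par}(n,s)\le F$. Subspaces of easy spaces are easy. Neither property is affected by putting a finite word in front of a space.

**Fact 1.** *A space is $(n,s)$-hard if, and only if, it is not $(n,1-s)$-easy.*

This combines two classical results. Wadge's lemma [15, Theorem 21.14] says that, for Borel subsets $A$ and $B$ of non-empty spaces, $A$ reduces to $B$ or $B$ reduces to the complement of $A$. Moreover, $\mathrm{Par}(n,s)$ does not reduce to its dual $\mathrm{Par}(n,1-s)$ [21].

**Pushdown systems.** A *pushdown system* has finite sets $Q$ of states, $\Gamma$ of stack symbols, and $\Delta$ of colored rules $(p,X)\to(p',\eta)$ with $\eta\in\Gamma^*$ and $|\eta|\le2$. Such a rule takes the *configuration* $(p,X\gamma)$ to $(p',\eta\gamma)$, and $(p,X)$ is the *head* of $(p,X\gamma)$. The space $\mathrm{Path}(c)\subseteq\Delta^\omega$ consists of the infinite rule sequences that can be executed from $c$. Its subspace $\mathrm{Path}(c,R)$ consists of those that only visit configurations in $R$.

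A *deterministic parity pushdown automaton* is a pushdown system with an initial configuration $c_0=(p_0,X_0)$ whose rules are deterministically labeled by input letters or $\varepsilon$. A word is accepted if its run reads all of it and is accepting. By a standard polynomial normalization (cf. [3]), we may assume that no run blocks or has an infinite $\varepsilon$-suffix: we protect the bottom of the stack, and we redirect missing rules and $\varepsilon$-divergent heads to a rejecting sink.

Mapping words to runs is then a homeomorphism onto $\mathrm{Path}(c_0)$ that preserves acceptance. It therefore suffices to compare spaces of the form $\mathrm{Path}(c_0)$. We fix $N$, polynomial in the input size, such that all colors are smaller than $N$.

We use two standard algorithmic results.

- Suppose that a set of configurations is given by a nondeterministic finite automaton with $k$ states that reads the stack. Then an automaton with $k+|Q|$ states for the set $R$ of configurations that can reach it is computable in polynomial time [2]. By storing sets of these states on the stack [8], we can present $\mathrm{Path}(c,R)$ as the path space of a system with the same $Q$ and $2^{O(k+|Q|)}$ times as many rules.
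- Büchi games on pushdown systems can be solved in time polynomial in the number of rules and exponential in the number of states [22].

## 3 Towards a Computable Wadge Degree

This section motivates the construction. None of the proofs depends on it.

In a finite automaton, hardness is witnessed by a *flower* [19], which is a state with loops whose least colors increase and alternate in parity. The Wadge degree also records how often a run can move on from a flower of one sign to a flower of the other sign. We look at what changes in the presence of a stack.

### 3.1 The case of a single loop

Consider an automaton that pushes a symbol for every $a$ until it reads the first $b$, and that rejects $a^\omega$. It then alternates between an accepting and a rejecting state. Each further $b$ pops a symbol and causes one alternation, until the stack is exhausted.

After $a^mb$, a word can change its status $m$ times. Before the first $b$, it can do so any finite number of times. The rejecting loop on $a$ thus sits on top of $\omega$ layers, and it contributes to the degree. Yet all prefixes $a^m$ have different suffix languages, so an injection of $a$ is not suffix language invariant in the sense of [7]. It does, however, preserve the number of layers that are still to come.

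Not every loop has this property. If a loop pushes a symbol that cannot be popped, then all layers that depend on the old stack are lost. To see when this happens, note that a continuation enters the old stack at most once, and that it does so in a single state $q$. The loop is harmless for this continuation if whatever it pushes can be popped from $q$ back to $q$. We will show that this sufficient condition is also all that we need.

### 3.2 Generalizing to flowers

With several colors, one petal of a flower may pop what another has pushed. Consider a system that pushes with color 2 and can at any time start to pop the whole stack with color 1, after which it begins again. Its path space is $(2,1)$-hard, but no head has loops of both colors that leave the stack below it untouched.

We therefore do not fix the shape of the petals. We instead consider all paths along which it always remains *possible* to return to the same head, having pushed a word that can be popped from $q$ to $q$. These paths form a space, and a game decides whether it is hard. Each positive answer then becomes one weighted rule in a grammar.

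## 4 The Signature of a Pushdown Language

We first define the signature of a space and show that it determines the Wadge degree. We then show how to recognize flowers, collect them in a grammar, and read the signature off this grammar.

### 4.1 Peeling Off Layers

The *derivative* of a space $F$ at level $n$ is the space

$$\partial_nF=\{x\in F\mid \text{for no prefix } y \text{ of } x \text{ is } F[y]\ (n,0)\text{-easy or }(n,1)\text{-easy}\}.$$

We iterate $\partial_n$ along the ordinals, taking intersections at limits. Derivatives are *local*: they commute with the restriction to $F[y]$ and with putting a finite word in front of a space.

**Lemma 2.**

*(a) If an $(n,s)$-hard space is covered by countably many spaces, then one of them is $(n,s)$-hard.*

*(b) If $F$ is both $(n+1,0)$-easy and $(n+1,1)$-easy, then $\partial_n^\alpha F=\emptyset$ for some ordinal $\alpha$.*

*Proof.* (a) Let $f$ be a reduction from $\mathrm{Par}(n,s)$. By Baire's theorem, the preimage of one of the covering spaces contains a set $zI(n,s)^\omega$. The map $x\mapsto f(zx)$ is a reduction to that space.

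(b) The assumption passes to subspaces, so it suffices to show $\partial_nF\ne F$ for $F\neq\emptyset$. Let $f_s$ reduce $F$ to $\mathrm{Par}(n+1,s)$. Let $O_{s,m}$ be the open set of those $x$ for which $f_s(x)$ has the letter $s$ at some position $\ge m$.

A word in all of these sets would be both accepting and rejecting. By Baire's theorem, some $O_{s,m}$ is therefore not dense, and it misses some non-empty $F[y]$. Dropping the first $m$ letters of $f_s$, and subtracting 2 from the others if $s=1$, shows that $F[y]$ is $(n,1-s)$-easy. ∎

**Definition 3.** Let $F_N=F$ be a space with colors below $N$. For $n=N,N-1,\dots$, let

- $\alpha_n$ be the least ordinal such that $F_{n-1}:=\partial_n^{\alpha_n}F_n$ is $(n,0)$-easy or $(n,1)$-easy, and
- $S_n$ be the set of signs $s$ for which $F_{n-1}$ is $(n,s)$-easy.

We stop as soon as $S_n\ne\{0,1\}$ or $n=1$. The sequence of the pairs $(\alpha_n,S_n)$ is the *signature* of $F$.

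Each $F_n$ that is processed is both $(n+1,0)$-easy and $(n+1,1)$-easy, so $\alpha_n$ exists by Lemma 2(b).

For a tuple $\bar\alpha=(\alpha_N,\dots,\alpha_n)$ of ordinals, let $D^{\bar\alpha}F=\partial_n^{\alpha_n}\cdots\partial_N^{\alpha_N}F$. We say that $F$ *fits* $(\bar\alpha,s)$ if $D^{\bar\alpha}F$ is $(n,s)$-easy. The tuples $(\alpha_N,\dots,\alpha_{m+1},\beta)$ with $m\ge n$ and $\beta<\alpha_m$ are said to *precede* $\bar\alpha$. This relation is well-founded, as it decreases the zero-padded tuples lexicographically. The definitions and locality give the following.

**Observation 4.** *A word $x\in F$ lies outside $D^{\bar\alpha}F$ if, and only if, it has a prefix $y$ such that $F[y]$ fits $(\bar\beta,t)$ for some sign $t$ and some $\bar\beta$ that precedes $\bar\alpha$.*

**Lemma 5.**

*(a) If $F\le F'$ and $F'$ fits $(\bar\alpha,s)$, then so does $F$.*

*(b) If $F$ fits $(\bar\alpha,s)$ and $F'$ does not fit $(\bar\alpha,1-s)$, then $F\le F'$.*

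*Proof.* (a) Let $f$ be a reduction that maps a subspace $C$ into a subspace $C'$. If $f(x)$ has an easy neighborhood in $C'$, then $x$ has one in $C$. Thus $f$ maps $\partial_mC$ into $\partial_mC'$. By transfinite induction, it maps $D^{\bar\alpha}F$ into $D^{\bar\alpha}F'$.

(b) We use induction on $\bar\alpha$. Let $K=D^{\bar\alpha}F$ and $K'=D^{\bar\alpha}F'$. By Fact 1, $K'$ is $(n,s)$-hard. It is therefore non-empty, and there is a reduction $g:K\to K'$.

By Observation 4, $F\setminus K$ is partitioned into non-empty sets $F[y]$, each of which fits some $(\bar\beta,t)$ with $\bar\beta$ preceding $\bar\alpha$. (Take the shortest such prefixes $y$.) For each of them we choose a word $y'$. If $K=\emptyset$, we let $y'=\varepsilon$. Otherwise, we pick an $x_y\in K$ that has a longest common prefix with $y$, and we let $y'$ be the prefix of $g(x_y)$ of length $|y|$.

In both cases $F'[y']$ meets $K'$, so by Observation 4 it does not fit $(\bar\beta,1-t)$. The induction hypothesis provides a reduction $g_y:F[y]\to F'[y']$.

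The union $f$ of $g$ and all $g_y$ preserves acceptance and is continuous outside $K$. Now let $x_j\in F[y_j]$ converge to $x\in K$. Then $|y_j|\to\infty$, as $x$ extends none of the $y_j$. Also $x_{y_j}\to x$, because $x_{y_j}$ is at least as close to $x_j$ as $x$ is. Since $f(x_j)$ and $g(x_{y_j})$ share $|y_j|$ letters, $f(x_j)\to g(x)$. Hence $f$ is continuous. ∎

**Theorem 6.** *$F\le F'$ holds if, and only if, the two signatures are equal or, at the first level $n$ at which they differ, either $\alpha_n<\alpha'_n$, or $\alpha_n=\alpha'_n$ and $S_n=\{0,1\}$.*

*Proof.* Suppose that the signatures first differ at level $n$. Let $\bar\alpha$ and $\bar\alpha'$ be their tuples of ordinals down to that level.

- If $\alpha_n<\alpha_n'$, then $F$ fits $\bar\alpha$ with some sign, and $F'$ fits it with neither. Lemma 5 gives $F\le F'$ and $F'\not\le F$. The case $\alpha_n>\alpha'_n$ is symmetric.
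- If $\alpha_n=\alpha'_n$ and $S_n=\{0,1\}$, then $S'_n$ is a singleton, and Lemma 5(b) gives $F\le F'$.
- If $\alpha_n=\alpha'_n$ and $S_n=\{s\}$, then $1-s\in S'_n$, and Lemma 5(a) gives $F\not\le F'$.

Now suppose that the signatures are equal, with tuple $\bar\alpha$. If they end with a singleton, Lemma 5(b) applies. Otherwise $D^{\bar\alpha}F$ is both $(1,0)$-easy and $(1,1)$-easy, and hence empty. By Observation 4, $F$ is then partitioned into open sets $F[y]$ that fit tuples preceding $\bar\alpha$. By the minimality of its ordinals, $F'$ fits no such tuple. Lemma 5(b) reduces each $F[y]$ to $F'$, and the union of these maps is a reduction. ∎

### 4.2 Recognizing Flowers

The next lemma shows that the hardness of any space is witnessed by petals with fixed colors.

**Lemma 7.** *A space $F$ is $(n,s)$-hard if, and only if, there are colors $k_s<\dots<k_{s+n-1}$ with $k_i\equiv i \pmod 2$ and a non-empty set $W$ of prefixes of words in $F$ with the following property. For all $y\in W$ and $i\in I(n,s)$, there is a non-empty word $z$ with least color $k_i$ such that $yz\in W$.*

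*Proof.* Given $W$, we obtain a reduction by starting in $W$ and answering each letter $i$ with such a $z$.

Conversely, let $f$ reduce $\mathrm{Par}(n,s)$ to $F$, and let $t=s+n-1$. For $v\in I(n,s)^*$, let $o(v)$ be the longest word of length at most $|v|$ that is a prefix of all $f(vx)$. An *$i$-extension* of $v$ appends finitely many letters $\ge i$. Let $C_i(v)$ be the non-empty set of colors that $i$-extensions of $v$ can add to $o(v)$.

By downward induction on $i$, we call $v$ *good for* $(k_i,\dots,k_t)$ if every $i$-extension $v'$ of $v$

- satisfies $\min C_i(v')=k_i$, and
- unless $i=t$, has an $i$-extension that is good for $(k_{i+1},\dots,k_t)$.

Goodness is inherited by $i$-extensions. Moreover, every word has an $i$-extension that is good for some tuple. Indeed, both $C_i(v)$ and the set of tuples $(k_{i+1},\dots,k_t)$ for which $v$ has a good $i$-extension are finite, are non-empty (the latter by induction), and can only shrink under $i$-extensions. It suffices to extend until neither can shrink further.

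Fix $(k_s,\dots,k_t)$ for which a good word exists. By successive extensions, we obtain a word that is good for all suffixes of this tuple. Let $V$ be the set of all such words.

For $v\in V$, we have $C_{i+1}(v)\subseteq C_i(v)$, so $k_i\le k_{i+1}$. Starting from $v$, we can alternately append the letter $i$ and an $i$-extension that adds $k_i$. In the limit, the least recurring letter is $i$ and the least recurring color of the image is $k_i$. Thus $k_i\equiv i\pmod 2$.

Finally, let $W=o(V)$. Given $v\in V$ and $i$, we take an $i$-extension that adds $k_i$ and then restore goodness for $i+1,\dots,t$ in turn. This only appends letters $\ge i$, so it adds no color below $k_i$, and it ends in $V$. ∎

We now define the spaces from Section 3.2. The value $\bot$ stands for a continuation that never enters the old stack.

**Definition 8.** Let $\mathrm{Pop}_q=\{\eta\mid(q,\eta)\to^*(q,\varepsilon)\}$ for $q\in Q$, and let $\mathrm{Pop}_\bot=\Gamma^*$. For a head $(p,X)$ and $q\in Q\cup\{\bot\}$, the space $K(p,X,q)$ consists of the paths from $(p,X)$ on which every configuration can reach some $(p,X\eta)$ with $\eta\in\mathrm{Pop}_q$.

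**Lemma 9.** *Whether $K(p,X,q)$ is $(n,s)$-hard can be decided in time polynomial in $|\Delta|$ and exponential in $|Q|\cdot N$.*

*Proof.* The set $\mathrm{Pop}_q$ is recognized by an automaton with $|Q|$ states, whose transitions are the triples with $(q_1,Y)\to^*(q_2,\varepsilon)$. So $K(p,X,q)$ is the path space of a system with states $Q$ and $2^{O(|Q|)}|\Delta|$ rules.

For each of the at most $2^N$ tuples of colors in Lemma 7, we solve the following game on this system. One player first executes a finite path. Her opponent then repeatedly names an $i$, and she has to answer with a non-empty finite path with least color $k_i$. This is a Büchi game with $O(|Q|N)$ states, and she wins it exactly if a set $W$ as in Lemma 7 exists. ∎

### 4.3 From Pushdown Systems to Rank Grammars

We fix a pushdown system and a level $n$. The grammar is the usual triple construction, with a bit in the state that records the sign of the next flower.

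Let $\hat Q=Q\times\{0,1\}$, and write $|(q,s)|=q$ and $|\bot|=\bot$. *Symbols* have the form $\langle a,X,b\rangle$ with $a\in\hat Q$, $X\in\Gamma$, and $b\in\hat Q\cup\{\bot\}$. An *$(a,b)$-reading* of a stack word $Y_1\dots Y_m$ is a word

$$\langle a_0,Y_1,a_1\rangle\langle a_1,Y_2,a_2\rangle\cdots\langle a_{j-1},Y_j,a_j\rangle$$

with $a_0=a$ and $a_j=b$, where either $j=m$, or $j<m$ and $b=\bot$.

**Definition 10.** The *rank grammar* has the following productions:

- $\langle(p,s),X,b\rangle\to u$ with weight 0, for every rule $(p,X)\to(p',\eta)$ and every $((p',s),b)$-reading $u$ of $\eta$;
- $\langle a,X,\bot\rangle\to\varepsilon$ with weight 0; and
- $\langle(p,s),X,b\rangle\to\langle(p,1-s),X,b\rangle$ with weight 1, if $K(p,X,|b|)$ is $(n,s)$-hard.

We delete all symbols that cannot derive $\varepsilon$. From now on, readings only use the remaining symbols.

A *step* rewrites the leftmost symbol of a word. We write $w\Rightarrow w'$ for a sequence of steps of weight 0 followed by one step of weight 1. The *rank* $\mathrm{rk}(w)$ is $\infty$ if an infinite $\Rightarrow$-chain starts in $w$, and $\sup\{\mathrm{rk}(w')+1\mid w\Rightarrow w'\}$ otherwise. Here $\infty$ exceeds all ordinals and absorbs sums. Equivalently, $\mathrm{rk}$ is the least function with $\mathrm{rk}(w)\ge\mathrm{rk}(w')+m$ for all steps $w\to w'$ of weight $m$.

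**Lemma 11.** *We have $\mathrm{rk}(uv)=\mathrm{rk}(v)+\mathrm{rk}(u)$. Every symbol has rank $\infty$ or a rank below $\omega^\omega$, and these ranks can be computed, in Cantor normal form, in time polynomial in the size of the grammar.*

*Proof.* As every word derives $\varepsilon$, we have $\mathrm{rk}(uv)\ge\mathrm{rk}(v)$. By induction on $\beta$, $\mathrm{rk}(u)\ge\beta$ then implies $\mathrm{rk}(uv)\ge\mathrm{rk}(v)+\beta$. This gives one inequality.

Extend any valuation $x$ of the symbols to words by $x(A_1\cdots A_k)=x(A_k)+\dots+x(A_1)$, and consider the constraints

$$x(A)\ge x(u)+m\qquad\text{for all productions }A\to u\text{ of weight }m.$$

Every solution satisfies the inequalities for all steps, so it is an upper bound for $\mathrm{rk}$. By the first paragraph, the ranks of the symbols form a solution. They are thus the least solution, and additivity follows.

To compute this solution, we treat the strongly connected components of the dependency graph of the symbols bottom-up. All symbols of a component $C$ have the same value $\xi$. A production from $C$ with no symbol of $C$ on its right gives a known lower bound on $\xi$.

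Any other production from $C$ has a right side $u_1Bu_2$, where $B$ is its last symbol from $C$. Its constraint reads

$$\xi\ge x(u_2)+\xi+x(u_1)+m.$$

An ordinal $\xi$ satisfies this exactly if $\xi\ge x(u_2)\cdot\omega$ and $x(u_1)+m=0$.

Let $\xi_0$ be the maximum of the known lower bounds and of the values $x(u_2)\cdot\omega$. If $\xi_0$ satisfies all constraints, then $\xi=\xi_0$. Otherwise no larger ordinal does, and $\xi=\infty$. With each component, the largest exponent grows by at most one, and the largest sum of coefficients at most doubles and grows by one. So polynomially many bits suffice. ∎

An *$s$-trace* of a configuration $(p,\zeta)$ is a $((p,s),\bot)$-reading of $\zeta$. Let $r(c,s)$ be the maximal rank of an $s$-trace of $c$, and let it be 0 if the stack of $c$ is empty. The grammar follows the system in the following sense.

**Observation 12.**

*(a) If $(p,\zeta)\to^*(p',\zeta')$, then every $((p',s),b)$-reading of $\zeta'$ is obtained from some $((p,s),b)$-reading of $\zeta$ by steps of weight 0. In particular, $r(\cdot,s)$ does not increase along paths.*

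*(b) A step of weight 0 takes an $s$-trace of $c$ to $\varepsilon$ or to an $s$-trace of a successor of $c$.*

*(c) If $\eta$ has an $(a,b)$-reading with $b\ne\bot$, then $(|a|,\eta)\to^*(|b|,\varepsilon)$.*

For (a), it suffices to consider one rule $(p,X)\to(p',\eta)$. We replace the part of the reading that covers $\eta$ by the left side of the matching production. Part (b) is immediate from the productions, and (c) follows by induction on the length of a derivation of $\varepsilon$.

We can now show that the grammar measures the layers exactly.

**Theorem 13.** *For all configurations $c$, signs $s$, and ordinals $\alpha$, the space $\partial_n^\alpha\mathrm{Path}(c)$ is $(n,s)$-hard if, and only if, $r(c,s)>\alpha$. Moreover, $\partial_n^\alpha\mathrm{Path}(c)=\mathrm{Path}(c,R_\alpha)$, where*

$$R_\alpha=\{d\mid r(d,0)\ge\alpha\text{ and }r(d,1)\ge\alpha\}.$$

*Proof.* We use induction on $\alpha$. By locality and Fact 1, a path lies in $\partial_n^\alpha\mathrm{Path}(c)$ exactly if $\partial_n^\beta\mathrm{Path}(d)$ is hard for both signs, for all $\beta<\alpha$ and all configurations $d$ on the path. The induction hypothesis turns this into the second claim. We split the first claim into its two directions.

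**Direction 1: injections preserve the rank.** Let $r(c,s)>\alpha$. By Observation 12(b), $c$ can reach a configuration $(p,X\gamma)$ with a trace $A_sv$ such that

$$A_s\to A_{1-s}\text{ is a production of weight 1}\qquad\text{and}\qquad\mathrm{rk}(A_{1-s}v)\ge\alpha,$$

where $A_t=\langle(p,t),X,b\rangle$. Thus $K(p,X,|b|)$ is $(n,s)$-hard, and $\mathrm{rk}(A_tv)\ge\alpha$ holds for both signs $t$.

Let $\eta\in\mathrm{Pop}_{|b|}$. If $b\ne\bot$, then $\eta$ has a $(b,b)$-reading $u$ by Observation 12(a). If $b=\bot$, then $v$ is empty, and we let $u$ be empty, too. In both cases, $A_tuv$ is a $t$-trace of $(p,X\eta\gamma)$, and

$$\mathrm{rk}(A_tuv)=\mathrm{rk}(v)+\mathrm{rk}(u)+\mathrm{rk}(A_t)\ge\mathrm{rk}(A_tv)\ge\alpha.$$

So $(p,X\eta\gamma)$ lies in $R_\alpha$, as does every configuration that can reach it. The path from $c$ to $(p,X\gamma)$, continued by any path in $K(p,X,|b|)$, therefore stays in $R_\alpha$. Hence $\mathrm{Path}(c,R_\alpha)$ is $(n,s)$-hard.

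**Direction 2: these injections cover all paths.** Call a pair $(y,b)$ *admissible* if $y$ is a finite path from $c$ to some $(p,X\gamma)$ that has a trace $\langle(p,1-s),X,b\rangle v$ of rank at least $\alpha$. We first show that every $x\in\mathrm{Path}(c,R_\alpha)$ lies in $y\,K(p,X,|b|)$ for some admissible pair.

There are infinitely many times after which the stack height on $x$ never drops below its current value. We choose infinitely many of them that have the same head $(p,X)$, and denote their configurations by $(p,X\gamma_i)$. The path never touches $\gamma_i$ after the $i$-th of these times. So $\gamma_{i+1}=\eta_i\gamma_i$ for some $\eta_i$ with $(p,X)\to^*(p,X\eta_i)$.

Let $B_i$ be the set of those $b$ for which $(p,X\gamma_i)$ has a trace $\langle(p,1-s),X,b\rangle v$ of rank at least $\alpha$. This set is finite, and it is non-empty because $x$ stays in $R_\alpha$.

Take $b\in B_{i+1}$ and a witnessing trace. We write this trace as $uv$, where $u$ is a $((p,1-s),b')$-reading of $X\eta_i$ and $v$ is empty if $b'=\bot$. By Observation 12(a), $\langle(p,1-s),X,b'\rangle v$ rewrites to $uv$, so $b'\in B_i$. If $b'\ne\bot$, then also $b\neq\bot$, and $(|b|,\eta_i)\to^*(|b'|,\varepsilon)$ by Observation 12(c).

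If $\bot\in B_i$ for some $i$, we choose this $i$ and $b=\bot$. Otherwise, König's lemma provides $b_i\in B_i$ with $(|b_{i+1}|,\eta_i)\to^*(|b_i|,\varepsilon)$ for all $i$. We then choose a $b$ that occurs infinitely often in this sequence, and an $i$ with $b_i=b$.

In both cases, $\eta_{j-1}\cdots\eta_i\in\mathrm{Pop}_{|b|}$ holds for infinitely many $j$. The suffix of $x$ from the $i$-th chosen time therefore lies in $K(p,X,|b|)$, as claimed.

Now let $\mathrm{Path}(c,R_\alpha)$ be $(n,s)$-hard. There are only countably many admissible pairs, so by Lemma 2(a), $K(p,X,|b|)$ is $(n,s)$-hard for one of them. The grammar then has the production $\langle(p,s),X,b\rangle\to\langle(p,1-s),X,b\rangle$ of weight 1. This gives $r(c,s)\ge r((p,X\gamma),s)\ge\alpha+1$. ∎

### 4.4 Reading off Signatures from Rank Grammars

Theorem 13 provides one entry of the signature. To obtain the next one, we have to present the remaining space as a pushdown system again. We can do so without adding states, which keeps the overall cost singly exponential.

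**Theorem 14.** *The signature of a deterministic parity pushdown automaton can be computed in exponential time, and all its ordinals are smaller than $\omega^\omega$. Given two such automata for languages $L$ and $L'$, it is decidable in exponential time whether $L\le_WL'$.*

*Proof.* Suppose that $F_n$ is presented as $\mathrm{Path}(c_0)$, up to a color-preserving homeomorphism, where $c_0$ has a single stack symbol. We build the rank grammar for level $n$ by Lemma 9 and compute its ranks by Lemma 11. By Lemma 2(b) and Theorem 13, neither $r(c_0,0)$ nor $r(c_0,1)$ is $\infty$. By Theorem 13 and Fact 1,

$$\alpha_n=\min\{r(c_0,0),\,r(c_0,1)\},\qquad S_n=\{s\mid r(c_0,1-s)=\alpha_n\}.$$

The computation only continues if $r(c_0,0)=r(c_0,1)=\alpha$, where $\alpha=\alpha_n$. In this case, we need a system for $F_{n-1}=\mathrm{Path}(c_0,R_\alpha)$.

All traces of reachable configurations now have rank at most $\alpha$. For a reachable $c=(p,X\gamma)$, let $T(c)$ be the set of pairs $(s,b)$ such that $c$ has a trace of rank exactly $\alpha$ that starts with $\langle(p,s),X,b\rangle$. Then $c\in R_\alpha$ holds exactly if both signs occur in $T(c)$.

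We claim that, if $(p,X)\to^*(p',\eta)$ with $1\le|\eta|\le2$, then $T(p',\eta\gamma)$ can be computed from $T(c)$ without knowing $\gamma$. Consider a trace $uv$ of $(p',\eta\gamma)$, where $u$ is a $((p',s),b)$-reading of $\eta$, and let $A=\langle(p,s),X,b\rangle$. By Observation 12(a) and Lemma 11,

$$\mathrm{rk}(uv)=\mathrm{rk}(v)+\mathrm{rk}(u)\le\mathrm{rk}(v)+\mathrm{rk}(A)=\mathrm{rk}(Av)\le\alpha.$$

Ordinal addition is left-cancellative. So $u$ can be completed to a trace of rank $\alpha$ if, and only if, $(s,b)\in T(c)$ and $\mathrm{rk}(u)=\mathrm{rk}(A)$. This proves the claim.

The new system attaches a table to each stack symbol. For every state in which this symbol can next be on top, the table gives the set $T$ of the resulting configuration. The initial table contains $T(c_0)$.

When a rule $(p,X)\to(p',YZ)$ is applied, the claim provides the entry of $Y$ for $p'$, and the entries of $Z$ for all $q$ with $(p',Y)\to^*(q,\varepsilon)$. Rules with $|\eta|=1$ are treated in the same way, and pop rules need no update. We only keep a rule if both signs occur in the current entry. Forgetting the tables is then a color-preserving homeomorphism onto $\mathrm{Path}(c_0,R_\alpha)$.

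There are $2^{O(|Q|^2)}$ tables, and $Q$ does not change. All systems that we construct thus have at most $|\Delta|\cdot2^{O(N|Q|^2)}$ rules, and each of the $N$ levels takes exponential time. Theorem 6 then decides reducibility. ∎

For the example from Section 3.1, we get $r(c_0,0)=\omega$ and $r(c_0,1)=\omega+1$ at level 1. Its signature therefore ends with $(\omega,\{1\})$. In general, the bound $\omega^\omega$ at each of finitely many levels agrees with Duparc's height $(\omega^\omega)^\omega=\omega^{\omega^2}$.

As a side result, we show that the polynomial bound for finite automata is unlikely to carry over.

**Theorem 15.** *Deciding $L\le_WL'$ is PSPACE-hard, even if $L$ is given by a finite deterministic parity automaton.*

*Proof.* We reduce from the non-emptiness of the intersection of deterministic finite automata $\mathcal D_1,\dots,\mathcal D_m$ [16]. Our system works as follows.

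- It first pushes an arbitrary word $w$ using rules of color 1, and it may at any time move to the state $(1,0,0)$.
- For $n\le m$, the state $(n,s,i)$ has a self-loop for each color in $I(n,s)$, and it has rules to $(n+1,0,i)$ and $(n+1,1,n)$. None of these rules changes the stack.
- From $(m+1,s,i)$, it pops $w$ and *checks* that $i=0$ or that $\mathcal D_i$ accepts the popped word. On success, it enters a state with a self-loop for each color in $I(m+1,s)$. On failure, it enters a rejecting sink.

All remaining rules have color 1. Let $F$ be the path space of this system. Let $G$ be the path space of the finite system that starts in $(1,0,0)$ and in which all checks succeed. Letting input letters select the rules turns both into deterministic automata with the same Wadge degrees.

Let $E_n=\partial_{n+1}\cdots\partial_{m+1}$, where $E_{m+1}$ is the identity. For $n\le m$, let $\Lambda$ be the set of paths that stay in $(n,s,i)$ forever. We show by downward induction that $E_n\mathrm{Path}((n,s,i),w)$ equals $\Lambda$ if all checks reachable from this configuration succeed, and is empty otherwise.

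Let $C=E_{n+1}\mathrm{Path}((n,s,i),w)$. Below the successor with sign $t$, the space $C$ is a copy of $\mathrm{Par}(n+1,t)$ if all checks reachable from there succeed. Otherwise, it is empty or leads to the sink. So $\partial_{n+1}$ removes all paths outside $\Lambda$.

If all checks succeed, then both copies occur below every prefix of a path in $\Lambda$, and $\partial_{n+1}C=\Lambda$. Suppose instead that a check fails below the successor with sign $t$. The set $I(n+1,1-t)$ contains an odd color, and $I(n,s)$ embeds into it in a way that preserves order and parity. So $C$ is $(n+1,1-t)$-easy, and $\partial_{n+1}C=\emptyset$. This completes the induction.

Every $\mathcal D_i$ is checked on some path from $(1,0,0)$. If some word is accepted by all of them, then pushing it yields $G\le F$. Otherwise, $E_1F$ only contains paths that push forever, and these are rejecting. The space $E_1G$, however, is an accepting loop. So $F$ fits $((0,1,\dots,1,0),1)$ for $N=m+2$ while $G$ does not, and $G\not\le F$ by Lemma 5(a). ∎

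## 5 Related Work

The description of Wadge degrees by iterated derivatives is classical in substance. It goes back to Hausdorff's analysis of differences of open sets, to Wadge [20], and, for automata, to Wagner [21]. Duparc [4, 5] gives normal forms in terms of ordinal operations on sets. Section 4.1 is a self-contained version of this theory that suits our algorithm, and we do not claim it as new. Our contribution is the computation of the invariant, which rests on Theorem 13.

Löding [17] decides the parity index of a deterministic pushdown language by a pushdown game, and Lemma 9 is a variant of this approach. Lemma 7 adapts the flowers of Niwiński and Walukiewicz [19] to arbitrary spaces. Evaluating a grammar over the ordinals component by component is also how Gelle and Iván [13] compute the order type of an ordinal grammar.

With Ehlers and Schewe [7], we share the step from loops on a state to injections that preserve a property of the suffix language, and our weighted rules are loosely analogous to their jumps. Their results concern ω-regular languages and are not used in our proofs.

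Wadge degrees are also computable for deterministic tree automata [18]. For nondeterministic pushdown automata, already the Borel class is undecidable [10], and the hierarchy is as large as that of nondeterministic Turing machines [12]. Even for deterministic Büchi one-counter automata, language equivalence is undecidable [1]. Thus we can decide whether two deterministic pushdown languages are equally complex, although we cannot decide whether they are equal.

## 6 Conclusion

We have shown that the Wadge hierarchy of deterministic pushdown languages is effective. The algorithm runs in exponential time for parity acceptance. Decidability extends to Muller acceptance by the usual translation with latest appearance records [14].

The central step was to decide which loops should count. Asking that a loop preserves the rank, rather than the configuration or the suffix language, leads to a condition that involves only one head and one further state. Every infinite path eventually satisfies one such condition, and Baire's theorem lifts this from single paths to flowers. What remains is ordinal arithmetic on a grammar.

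We leave open where between PSPACE and exponential time the exact complexity lies, and whether polynomial time suffices for a fixed number of colors.
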